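\documentclass[reqno,11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tom}{\tilde\omega}
\DeclareMathOperator{\cut}{cut}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Quenched large deviations with heavy-tailed disorder]{Quenched large deviations for interacting diffusions with heavy-tailed disorder}
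\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the empirical measure of mean-field diffusions in a frozen environment of law $\mu$, when the interaction between two particles is only bounded by a function $K$ of their disorders. We prove a quenched large deviation principle (LDP), with a relative entropy as rate function, as soon as $\mu^{\otimes2}(K>t)=o(t^{-4/3})$. The interaction need not be a gradient, no moment condition is imposed on the local dynamics or on the initial data, and for i.i.d.\ disorder the coefficients need only be measurable. The threshold is optimal: we construct a Hamiltonian model with $\mu^{\otimes2}(K>t)=O(t^{-4/3})$ which almost surely satisfies no LDP, whatever the rate function. If only the row integrals of $K$ are prescribed, their square integrability is necessary and sufficient.
\\[10pt]
2020 \textit{Mathematics Subject Classification: 60F10, 60K35, 82C44}\\
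\textit{Keywords: mean-field particle systems, quenched large deviations, heavy tails, Kuramoto model.}
\end{abstract}

\maketitle

\section{The model and main results}
\subsection{Mean-field diffusions with unbounded disordered couplings}
Fix $T>0$, $d\geq1$ and a Polish space $\cF$. Given a sequence $\{\omega_i\}_{i\geq1}$ in $\cF$, called the disorder, consider the $N$ diffusions in $\R^d$
\begin{equation}
\label{eq:model}
\dd x_{i,t}=g(x_{i,t},\omega_i)\,\dd t+\frac1N\sum_{j\neq i}\Gamma(x_{i,t},\omega_i,x_{j,t},\omega_j)\,\dd t+\dd B_{i,t},\qquad t\in[0,T].
\end{equation}
The standard Brownian motions $B_i$ and the initial values $x_{i,0}\sim\gamma^{\omega_i}$ are all independent. We call the model \emph{Hamiltonian} if $d=1$, $\cF=\R$ and
\begin{equation}
\label{eq:hamiltonian}
\Gamma(x,\omega,\tilde x,\tom)=-\partial_xf(x-\tilde x,\omega,\tom),\qquad f(x,\omega,\tom)=f(-x,\tom,\omega).
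\end{equation}
In that case the omitted term $j=i$ is zero, and \eqref{eq:model} is the system studied by Dai Pra and den Hollander \cite{DPdH} and by Lu\c{c}on \cite{Lucon}.

\subsubsection{Quenched large deviations}
The main theorem of \cite{Lucon} is an LDP for the empirical measure of the Hamiltonian model in a frozen environment. It requires $f$, $\partial_xf$ and $\partial_x^2f$ to be bounded uniformly in the disorder. It also requires a Lipschitz drift $g$ of polynomial growth in $\omega$, initial laws with all exponential moments, and the convergence of several empirical moments of the disorder.

Our purpose is to determine how strong the disorder may be. The moment conditions attached to $g$ and to the initial laws turn out to be unnecessary. What matters is a bound $K(\omega,\tom)$ on the interaction. Since the limiting drift makes sense whenever $K$ is integrable, one could expect the LDP in that generality. This is false, even for Hamiltonian models: the critical tail of $K$ is $t^{-4/3}$ (Theorems~\ref{th:main} and~\ref{th:sharp}).

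Here is a heuristic for the exponent. A lower bound is proved by steering the particles towards a prescribed behavior, and the most strongly coupled particles are too expensive to steer. We therefore let a fraction $\delta$ of them evolve freely, and compensate the force that they exert on the others. By Girsanov's theorem, the price is the mean square of that force. If $K$ has tail $t^{-\alpha}$, two groups of mass $\delta$ can be coupled with strength $\delta^{-2/\alpha}$. The price is then $\delta\,(\delta^{1-2/\alpha})^2=\delta^{3-4/\alpha}$, which vanishes with $\delta$ exactly when $\alpha>4/3$.

\subsubsection{Empirical measures}
Let $\cE:=\mathcal C([0,T],\R^d)$, with the supremum norm $\|\cdot\|$, and $\cS:=\cE\times\cF$. We write $z=(x,\omega)$ for points of $\cS$ and $z_i=(x_i,\omega_i)$. For a Polish space $\mathcal X$, the set $\mathcal M(\mathcal X)$ of probability measures carries the weak topology, and $\cY:=\mathcal M(\cS)$. Set
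\[
L_N:=\frac1N\sum_{i=1}^N\delta_{z_i}\in\cY,\qquad \mu_N:=\frac1N\sum_{i=1}^N\delta_{\omega_i}.
\]
For a fixed disorder sequence, $P_N\in\mathcal M(\cE^N)$ is the law of \eqref{eq:model} and $\mathbf P_N:=P_N\circ L_N^{-1}$.

\subsection{Notation and assumptions on the model}
We use the terminology of \cite{DZ}, and all LDPs have speed $N$. Relative entropy is denoted by $\cH(\cdot|\cdot)$, and $\lambda\in\cY$ is disintegrated as $\lambda^\omega(\dd x)\lambda_2(\dd\omega)$. For a signed measure $m$ on $\cS$, $\|m\|_{BL}$ is the supremum of $\int\varphi\,\dd m$ over $1$-Lipschitz functions with $|\varphi|\leq1$. The corresponding open balls of $\cY$ are denoted by $\cB(\lambda,r)$.

\subsubsection{Assumptions on the coefficients}
Fix $\mu\in\mathcal M(\cF)$. We always assume the following.
\begin{itemize}
\item[(A1)] The maps $g$ and $\omega\mapsto\gamma^\omega$ are Borel. For each $\omega$, $g(\cdot,\omega)$ is locally bounded, and the solution of $\dd x_t=g(x_t,\omega)\dd t+\dd B_t$, $x_0\sim\gamma^\omega$, does not explode on $[0,T]$. Its law is denoted by $W^\omega$.
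\item[(A2)] The map $\Gamma$ is Borel and $|\Gamma(x,\omega,\tilde x,\tom)|\leq K(\omega,\tom)$, where $K:\cF^2\to[0,\infty)$ is Borel and has finite row integrals
\[
k(\omega):=\int K(\omega,\tom)\,\mu(\dd\tom)<\infty,\qquad\omega\in\cF.
\]
\end{itemize}
Non-explosion holds, for instance, if $x\cdot g(x,\omega)\leq C(\omega)(1+|x|^2)$ for an arbitrary function $C$. By Girsanov's theorem and localization, \eqref{eq:model} has a weak solution, unique in law. The same is true of every bounded perturbation of the drift.

For a Borel set $A\subset\cF$, define
\[
K_A(\omega):=\int_AK(\omega,\tom)\,\mu(\dd\tom),\qquad \cut(A):=\int_A K_{A^c}(\omega)^2\,\mu(\dd\omega).
\]
The lower bound will use the \emph{cut condition}:
\begin{itemize}
\item[(C)] For every $\eps>0$ there is a Borel set $A$, on which $k$ is bounded, with $\mu(A^c)<\eps$ and $\cut(A)<\eps$.
\end{itemize}

\subsubsection{Assumptions on the disorder}
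We work in either of two settings.
\begin{itemize}
\item[(R)] The $\omega_i$ are i.i.d.\ with law $\mu$. Statements then hold for almost every sequence.
\item[(D)] The maps $g$, $\Gamma$, $K$, $k$ and $\omega\mapsto\gamma^\omega$ are continuous, and $\{\omega_i\}$ is any deterministic sequence such that $\mu_N\to\mu$ and
\begin{equation}
\label{eq:UI}
\lim_{R\to\infty}\limsup_{N\to\infty}\frac1N\sum_{i=1}^N1\wedge\Big(\frac1N\sum_{j\neq i}\big(K(\omega_i,\omega_j)-R\big)_+\Big)=0.
\end{equation}
\end{itemize}
Condition \eqref{eq:UI} is void if $K$ is bounded. If $K=a(\omega)b(\tom)$ with $a,b\geq0$ continuous, it follows from $\int b\,\dd\mu_N\to\int b\,\dd\mu<\infty$.

\subsection{Main results}
For $\lambda\in\cY$ with $\lambda_2=\mu$, set
\[
\beta^\lambda(t,x,\omega):=\int\Gamma(x,\omega,\tilde x_t,\tom)\,\lambda(\dd\tilde x,\dd\tom),
\]
so that $|\beta^\lambda|\leq k(\omega)$. Let $P^{\lambda,\omega}$ be the law of
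\[
\dd x_t=g(x_t,\omega)\,\dd t+\beta^\lambda(t,x_t,\omega)\,\dd t+\dd B_t,\qquad x_0\sim\gamma^\omega,
\]
and let $P^\lambda(\dd x,\dd\omega):=P^{\lambda,\omega}(\dd x)\mu(\dd\omega)$.

\begin{theorem}
\label{th:main}
Assume {\rm(A1)}, {\rm(A2)} and {\rm(C)}. In both settings {\rm(R)} and {\rm(D)}, $\{\mathbf P_N\}$ satisfies a full LDP in $\cY$ with the good rate function
\[
\cG(\lambda):=\begin{cases}\displaystyle\cH(\lambda|P^\lambda)=\int\cH(\lambda^\omega|P^{\lambda,\omega})\,\mu(\dd\omega)&\text{if }\lambda_2=\mu,\\+\infty&\text{otherwise.}\end{cases}
\]
The upper bound for closed sets does not require {\rm(C)}. Condition {\rm(C)} holds in each of the following cases:
\begin{enumerate}
\item[(a)] $\mu^{\otimes2}(K>t)=o(t^{-4/3})$ as $t\to\infty$, in particular if $K\in L^{4/3}(\mu^{\otimes2})$;
\item[(b)] $\mu\big(\omega:\|K(\omega,\cdot)\|_{L^q(\mu)}>t\big)=o(t^{-p})$, where $1<q\leq\infty$ and $\frac1p+\frac1q=\frac32$;
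\item[(c)] $k\in L^2(\mu)$.
\end{enumerate}
\end{theorem}

For continuous coefficients and bounded $\Gamma$, the only condition on the sequence is $\mu_N\to\mu$, which an LDP with rate $\cG$ forces. This case already contains the LDP of \cite{Lucon}, whose proof also uses the continuity of $\partial_xf$ in the disorder.

\begin{remark}
Theorem~\ref{th:main} covers the following oscillator models, in which $g(x,\omega)=\omega$.
\begin{itemize}
\item The Kuramoto model $\Gamma=c\sin(\tilde x-x)$, for any law of the frequencies. This includes the Cauchy law, which is excluded in \cite{Lucon}.
\item Daido's model \cite{Daido}, $\Gamma=b(\omega)b(\tom)\sin(\tilde x-x)$, for $b\in L^{4/3}(\mu)$ instead of bounded $b$. This includes Gaussian weights, and weights with a power-law density of exponent larger than $7/3$.
\item The frequency-weighted model $\Gamma=|\omega|\sin(\tilde x-x)$, if $\mu(|\omega|>t)=o(t^{-2/3})$. This is case (b) with $q=\infty$, and again includes the Cauchy law.
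\end{itemize}
\end{remark}

The second result says that $o$ cannot be replaced by $O$ in (a) or (b), even with a small constant and within the class \eqref{eq:hamiltonian}.

\begin{theorem}
\label{th:sharp}
Let $T,c>0$. There is a Hamiltonian model satisfying {\rm(A1)} and {\rm(A2)} with the following properties.
\begin{enumerate}
\item[(i)] We have $\gamma^\omega=\delta_0$, $g$ is a Lipschitz function of $\omega$ alone, and $\mu$ has finite moments of every order less than $2$. Moreover $f=J(\omega,\tom)\Psi(x)$, where $J$ is smooth and $\Psi$ is bounded together with all its derivatives.
\item[(ii)] For all $t>0$ and $1\leq q\leq\infty$, with $\frac1p+\frac1q=\frac32$,
\[
\mu^{\otimes2}(K>t)\leq c\,t^{-4/3},\qquad\mu\big(\omega:\|K(\omega,\cdot)\|_{L^q(\mu)}>t\big)\leq c\,t^{-p}.
\]
\item[(iii)] For almost every i.i.d.\ sequence of law $\mu$, there is no rate function for which $\{\mathbf P_N\}$ satisfies an LDP.
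\end{enumerate}
\end{theorem}

This model meets every hypothesis of \cite{Lucon} except the boundedness of $J$. Case (c) has an exact converse.

\begin{theorem}
\label{th:iff}
Let $\mu\in\mathcal M(\cF)$ and let $\bar k:\cF\to[0,\infty)$ be Borel. The following are equivalent:
\begin{enumerate}
\item[(i)] $\int\bar k^2\,\dd\mu<\infty$;
\item[(ii)] in setting {\rm(R)}, every model satisfying {\rm(A1)} and {\rm(A2)} with $k\leq\bar k$ obeys the LDP with rate function $\cG$.
\end{enumerate}
\end{theorem}

\subsubsection{Empirical flow and law of large numbers}
Let $\pi\lambda=\{\lambda_t\}_{t\leq T}$, where $\lambda_t$ is the law of $(x_t,\omega)$ under $\lambda$. The map $\pi$ is continuous, so the contraction principle and the goodness of $\cG$ give the following.

\begin{corollary}
Under the assumptions of Theorem~\ref{th:main}, the flow $\pi L_N$ satisfies an LDP in $\mathcal C([0,T],\mathcal M(\R^d\times\cF))$ with good rate function $q\mapsto\inf\{\cG(\lambda):\pi\lambda=q\}$. The solutions of the McKean--Vlasov problem $\lambda_2=\mu$, $\lambda=P^\lambda$ form a nonempty compact set, and the probability that $L_N$ lies outside a given neighborhood of this set decays exponentially.
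\end{corollary}

\subsection{Links with the existing literature and perspectives}
\subsubsection{Large deviations for disordered systems}
Averaged LDPs, under the joint law of noise and disorder, go back to \cite{DPdH}. They were extended by M\"uller \cite{Muller} to local mean-field interactions and by Baldasso, Pereira and Reis \cite{BPR} to path-dependent ones. The quenched theorem of \cite{Lucon} is the closest to ours. LDPs on random graphs and networks are proved in \cite{OR,CDG,CD}, and a quenched law of large numbers on inhomogeneous random graphs in \cite{Lucon20}. For equilibrium spin systems with unbounded weights, see \cite{DKS}. We do not know of an earlier quenched LDP for \eqref{eq:model} with heavy-tailed couplings, nor of an earlier appearance of the threshold $4/3$ in this problem.

\subsubsection{Irregular interactions and methods}
Without disorder, bounded measurable interactions are treated by Lacker \cite{Lacker}, and Hoeksema, Holding, Maurelli and Tse \cite{HHMT} prove the LDP for singular ones. The papers \cite{DG,Muller,HHMT} allow interactions that are unbounded in the state variable, which we do not. The entropy form of the rate function is studied in \cite{Fischer}.

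The proofs in \cite{DPdH,Lucon} apply Varadhan's lemma to the density of $P_N$ with respect to the uncoupled system. That density involves the mean square of the interaction drift, which may diverge when $k\notin L^2$. We use instead the local comparison with a frozen drift, through H\"older's inequality, which is due to Dawson and G\"artner \cite[Section~5]{DG}. Changing the drift of only some of the particles is a device used in \cite{Lacker}, for a fixed number of them. The exponential approximation of measurable kernels follows the idea of \cite{HHMT}, and we implement it with Hoeffding's splitting of a pair sum \cite{Hoeffding63}. The new ingredients are the cut argument for the lower bound and the counterexamples.

\subsubsection{Perspectives}
Theorems~\ref{th:sharp} and~\ref{th:iff} prove optimality over classes of models. We do not prove that (C) is necessary for each individual pair $(K,\mu)$. A particular model may also behave better than its envelope $K$ suggests: we do not know whether Daido's model obeys the LDP for every $b\in L^1(\mu)$.

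\subsection{Outline of the paper}
Section~\ref{sec:indep} collects facts on independent diffusions. The large deviation bounds of Theorem~\ref{th:main} are proved in Section~\ref{sec:inter}, and cases (a)--(c) in Section~\ref{sec:cut}. Theorems~\ref{th:sharp} and~\ref{th:iff} are proved in Section~\ref{sec:opt}, with one lemma on the disorder sequence postponed to Appendix~\ref{app}.

\section{Sanov theorem for independent diffusions}
\label{sec:indep}
\begin{proposition}
\label{prop:sanov}
Let $\omega\mapsto\rho^\omega\in\mathcal M(\cE)$. Assume either that this map is continuous and $\mu_N\to\mu$, or that it is Borel and we are in setting {\rm(R)}. Under $\bigotimes_{i\leq N}\rho^{\omega_i}$, $L_N$ satisfies an LDP whose good rate function at $\lambda$ is $\cH(\lambda\,|\,\rho^\omega(\dd x)\mu(\dd\omega))$ if $\lambda_2=\mu$, and $+\infty$ otherwise.
\end{proposition}
\begin{proof}[Proof of Proposition~\ref{prop:sanov}]
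The continuous case is \cite[Proposition~3.2]{Leonard}. In the Borel case, there is a finer Polish topology on $\cF$, with the same Borel sets, for which $\rho$ is continuous \cite[Theorem~13.11]{Kechris}. Almost surely, $\mu_N\to\mu$ weakly for this topology. The LDP thus holds for a finer topology on $\cY$, and hence for the original one.
\end{proof}

\begin{lemma}
\label{lem:feller}
Let $b(t,x,\omega)$ be Borel and, for each $\omega$, locally bounded on $[0,T]\times\R^d$. Assume that $\dd x_t=b(t,x_t,\omega)\dd t+\dd B_t$, $x_0\sim\gamma^\omega$, does not explode. Then its law $\rho^\omega$ is Borel in $\omega$. It is continuous in $\omega$ if $b$ and $\gamma$ are continuous.
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{lem:feller}]
Let $\phi\in\mathcal C_b(\cE)$ vanish outside $\{\|x\|<R\}$. Let $b_R=b\chi$, where $\chi(x)$ is continuous, compactly supported and equal to $1$ for $|x|\leq R$. Put $h_t=b_R(t,a+B_t,\omega)$. By Girsanov's theorem, $\int\phi\,\dd\rho^\omega=\int G(a,\omega)\gamma^\omega(\dd a)$, where
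\[
G(a,\omega)=\E\Big[\phi(a+B)\exp\Big(\int_0^Th_t\cdot\dd B_t-\frac12\int_0^T|h_t|^2\dd t\Big)\Big].
\]
The map $(a,\omega)\mapsto h\in L^2(\dd t\otimes\mathbb P)$ is Borel, and it is continuous if $b$ is. The exponential has mean one and is continuous in probability as a function of $h$, hence continuous in $L^1$. So $G$ is bounded and Borel, respectively continuous, and so is $\omega\mapsto\int\phi\,\dd\rho^\omega$. Such functions $\phi$ determine weak convergence of probability measures and generate the Borel sets of $\mathcal M(\cE)$.
\end{proof}

In setting (D), $\omega\mapsto K(\omega,\cdot)\in L^1(\mu)$ is continuous by Scheff\'e's lemma. Hence every $K_A$ is continuous, and $\beta^\lambda$ is continuous by dominated convergence. In both settings, Proposition~\ref{prop:sanov} therefore applies to
\[
\Pi_N^\lambda:=\bigotimes_{i\leq N}P^{\lambda,\omega_i}.
\]
We also write $W_N:=\bigotimes_{i\leq N}W^{\omega_i}$ and $W:=W^\omega(\dd x)\mu(\dd\omega)$. For a Borel function $u:\cS^2\to[0,1]$, set
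\[
U_N(u):=\frac1{N(N-1)}\sum_{i\neq j}u(z_i,z_j).
\]

\begin{lemma}
\label{lem:pairs}
For all $\eps,\tau>0$,
\[
W_N\big(U_N(u)>\eps\big)\leq\exp\Big(-(N-1)\big(\tau\eps-e^{2\tau}\,\E_{W_N}U_N(u)\big)\Big).
\]
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{lem:pairs}]
Split the ordered pairs $(i,j)$ into $2N$ classes, according to $i+j$ modulo $N$ and the sign of $i-j$. Pairs in one class are disjoint, so the corresponding terms are independent. H\"older's inequality over the classes gives
\[
\ln\E\, e^{\frac\tau N\sum_{i\neq j}u(z_i,z_j)}\leq\frac1{2N}\sum_{i\neq j}\ln\E\,e^{2\tau u(z_i,z_j)}\leq\frac{e^{2\tau}}{2N}\sum_{i\neq j}\E\,u(z_i,z_j).
\]
Markov's inequality concludes the proof.
\end{proof}

\section{Large deviations for the process with interaction}
\label{sec:inter}
Define
\[
\overline s(\lambda):=\lim_{r\to0}\limsup_{N\to\infty}\frac1N\ln\mathbf P_N(\cB(\lambda,r)),
\]
and define $\underline s(\lambda)$ in the same way with $\liminf$. We prove three statements.

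\begin{proposition}
\label{prop:tight}
The sequence $\{\mathbf P_N\}$ is exponentially tight.
\end{proposition}
\begin{proposition}
\label{prop:upper}
For each $\lambda\in\cY$, $\overline s(\lambda)\leq-\cG(\lambda)$.
\end{proposition}
\begin{proposition}
\label{prop:lower}
Under {\rm(C)}, for each $\lambda\in\cY$, $\underline s(\lambda)\geq-\cG(\lambda)$.
\end{proposition}

In setting (R), the proofs use countably many almost sure limits for each $\lambda$, so the exceptional set depends a priori on $\lambda$. This is harmless. For an open set $O$, $\mathbf P_N(O)$ is a symmetric function of $(\omega_1,\dots,\omega_N)$, and it is Borel by Lemma~\ref{lem:feller} in dimension $dN$. By the Hewitt--Savage law, the upper and lower limits of $\frac1N\ln\mathbf P_N(O)$ are almost surely constant. Letting $O$ run through a countable base, we obtain a single event of full probability on which the functions $\overline s$ and $\underline s$ are deterministic. On this event, the bounds hold for all $\lambda$.

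Proposition~\ref{prop:upper} gives the upper bound for compact sets, and Proposition~\ref{prop:tight} extends it to closed sets. Under (C) we have $\overline s=\underline s=-\cG$. Hence $\cG$ is lower semicontinuous, the full LDP holds, and $\cG$ is good \cite[Theorem~4.1.11 and Lemma~1.2.18]{DZ}. This yields Theorem~\ref{th:main}, apart from cases (a)--(c).

\subsection{Row sums of the couplings}
Call $A\subset\cF$ \emph{regular} if it is Borel and, in setting (D), $\mu(\partial A)=0$. We use repeatedly that
\begin{equation}
\label{eq:LLN}
\frac1{N^m}\sum_{i_1,\dots,i_m\text{ distinct}}u(\omega_{i_1},\dots,\omega_{i_m})\longrightarrow\int u\,\dd\mu^{\otimes m}.
\end{equation}
In setting (D), this holds if $u$ is bounded and $\mu^{\otimes m}$-almost everywhere continuous. In setting (R), it holds almost surely for each integrable $u$, by the strong law for $U$-statistics \cite{Hoeffding61}.

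For a family $(a_i)_{i\leq N}$, put $[a_i]_N:=\frac1N\sum_i1\wedge|a_i|$. This quantity is subadditive. Write $K_{ij}:=K(\omega_i,\omega_j)$ for $i\neq j$, $K_{ii}:=0$, and
\begin{gather*}
k_{N,i}:=\frac1N\sum_jK_{ij},\qquad k^R_{N,i}:=\frac1N\sum_j(K_{ij}-R)_+,\\
k^R(\omega):=\int(K(\omega,\tom)-R)_+\,\mu(\dd\tom).
\end{gather*}

\begin{lemma}
\label{lem:rows}
In both settings:
\begin{enumerate}
\item[(i)] $\lim_{R\to\infty}\limsup_N\big([k^R_{N,i}]_N+[k^R(\omega_i)]_N\big)=0$;
\item[(ii)] for each regular $A$, $\big[\frac1N\sum_jK_{ij}\ind_A(\omega_j)-K_A(\omega_i)\big]_N\to0$;
\item[(iii)] the set $I_N(M):=\{i\leq N:k_{N,i}\leq M,\ k(\omega_i)\leq M\}$ satisfies
\[
\limsup_N|I_N(M)^c|/N\leq\mu(k\geq M-1).
\]
\end{enumerate}
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{lem:rows}]
(i) By \eqref{eq:LLN}, $[k^R(\omega_i)]_N\to\int1\wedge k^R\,\dd\mu$, and $k^R\downarrow0$ pointwise. In setting (D), the other term is handled by \eqref{eq:UI}. In setting (R),
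\[
[k^R_{N,i}]_N\leq\mu_N(k>M)+\frac1{N^2}\sum_{i\neq j}\ind_{k(\omega_i)\leq M}(K_{ij}-R)_+ ,
\]
which tends to $\mu(k>M)+\int_{k\leq M}k^R\,\dd\mu$. Let $R\to\infty$ and then $M\to\infty$.

(ii) Let $u(\omega,\tom)$ be $(K(\omega,\tom)\wedge R)\ind_A(\tom)$ minus its $\mu$-mean in $\tom$. By \eqref{eq:LLN} with $m=3$,
\[
\frac1N\sum_i\Big(\frac1N\sum_{j\neq i}u(\omega_i,\omega_j)\Big)^2\to0.
\]
The $i$-th term in (ii) differs from $\frac1N\sum_{j\neq i}u(\omega_i,\omega_j)$ by at most $k^R_{N,i}+k^R(\omega_i)+R/N$. Now apply (i).

(iii) If $i\notin I_N(M)$, then $k(\omega_i)\geq M-1$ or $|k_{N,i}-k(\omega_i)|\geq1$. Use (ii) with $A=\cF$, together with the law of large numbers in setting (R) and the portmanteau theorem in setting (D).
\end{proof}

\subsection{Application of Girsanov's theorem}
\begin{lemma}
\label{lem:girsanov}
Let $Q,Q'\in\mathcal M(\cE^N)$ be the laws obtained by replacing the interaction term of \eqref{eq:model} by bounded Borel drifts $b_i(t,\underline x_t)$ and $b'_i(t,\underline x_t)$. If $\sum_i\int_0^T|b_i-b'_i|^2\dd t\leq a$ on a Borel set $E\subset\cE^N$, then for all $\sigma>0$,
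\[
Q(E)\leq e^{a/(2\sigma)}\,Q'(E)^{1/(1+\sigma)}.
\]
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{lem:girsanov}]
We have $\dd Q/\dd Q'=e^{X-\langle X\rangle/2}$, where $X$ is the terminal value of a continuous $Q'$-martingale with bracket $\langle X\rangle=\sum_i\int_0^T|b_i-b_i'|^2\dd t$. With $\ell=1+1/\sigma$, this density equals $(e^{\ell X-\ell^2\langle X\rangle/2})^{1/\ell}\,e^{\langle X\rangle/(2\sigma)}$. Bound the last factor on $E$ and apply H\"older's inequality.
\end{proof}

For $I\subset\{1,\dots,N\}$ and $\lambda_2=\mu$, let $Q_N^{\lambda,I}$ be the law of the system in which the interaction term of each particle $i\in I$ is replaced by $\beta^\lambda(t,x_{i,t},\omega_i)$, the other equations being unchanged. By uniqueness in law,
\begin{equation}
\label{eq:marginal}
(x_i)_{i\in I}\text{ has the same law under }Q_N^{\lambda,I}\text{ and under }\Pi_N^\lambda.
\end{equation}

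\begin{lemma}
\label{lem:rare}
Let $Q_N=P_N$ or $Q_N=\Pi_N^\lambda$. For all $\eps,\alpha>0$ there is $\eta>0$ such that, for every Borel $u:\cS^2\to[0,1]$ with $\limsup_N\E_{W_N}U_N(u)\leq\eta$,
\[
\limsup_N\frac1N\ln Q_N\big(U_N(u)>\eps\big)\leq-\alpha.
\]
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{lem:rare}]
Choose $M$ with $\mu(k\geq M-1)<\eps/4$ and let $I=I_N(M)$. For large $N$, the event $\{U_N(u)>\eps\}$ is contained in the event $E$ that the pairs within $I$ contribute more than $\eps/2$ to $U_N(u)$. Let $Q'$ be obtained from $Q_N$ by reducing the drift of each $i\in I$ to $g$. Since $E$ depends only on $(x_i)_{i\in I}$, we have $Q'(E)=W_N(E)$. Lemma~\ref{lem:girsanov} with $\sigma=1$ gives
\[
Q_N(E)\leq e^{NTM^2/2}\,W_N\big(U_N(u)>\eps/2\big)^{1/2}.
\]
Apply Lemma~\ref{lem:pairs} with $\tau\eps/2=TM^2+2\alpha+1$, and take $\eta=e^{-2\tau}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tight}]
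By \eqref{eq:LLN} and Lemma~\ref{lem:feller}, the measures $\frac1N\sum_iW^{\omega_i}\otimes\delta_{\omega_i}$ converge weakly to $W$, so they are tight. Apply Lemma~\ref{lem:rare} to $u(z,\tilde z)=\ind_{C^c}(z)$ with $C$ compact. For each $l\geq1$ we get a compact set $C_l\subset\cS$ with $P_N(L_N(C_l^c)>1/l)\leq e^{-lN}$ for large $N$. After enlarging $C_l$, this holds for all $N$. The set $\{\nu:\nu(C_l^c)\leq1/l\text{ for all }l\geq l_0\}$ is compact, and its complement has $\mathbf P_N$-probability at most $2e^{-l_0N}$.
\end{proof}

\subsection{Exponential approximation of the drift}
For a kernel $\Phi$ on $(\R^d\times\cF)^2$, write $\Phi_t(z,\tilde z):=\Phi(x_t,\omega,\tilde x_t,\tom)$. Fix $\lambda$ with $\lambda_2=\mu$ and set
\[
\Delta_{i,t}(\Phi):=\frac1N\sum_{j\neq i}\Phi_t(z_i,z_j)-\int\Phi_t(z_i,\tilde z)\,\lambda(\dd\tilde z).
\]
For $A\subset\cF$, let $\Gamma^A:=\Gamma\,\ind_A(\tom)$ and $\cD_N^A:=\int_0^T[\Delta_{i,t}(\Gamma^A)]_N\,\dd t$.

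\begin{proposition}
\label{prop:drift}
Let $A$ be regular, and let $Q_N=P_N$ or $Q_N=\Pi^\lambda_N$. For every $\eps>0$,
\[
\lim_{r\to0}\limsup_N\frac1N\ln Q_N\big(L_N\in\cB(\lambda,r),\ \cD^A_N>\eps\big)=-\infty.
\]
\end{proposition}
\begin{proof}[Proof of Proposition~\ref{prop:drift}]
Let $\Phi:=\Gamma^AR/(K\vee R)$, so that $|\Phi|\leq R$ and $|\Gamma^A-\Phi|\leq(K-R)_+$. By Lemma~\ref{lem:rows}(i), we can fix $R$ such that, for large $N$,
\[
\cD_N^A\leq D_N(\Phi)+\frac\eps3,\qquad\text{where }D_N(\Phi):=\frac1N\sum_i\int_0^T|\Delta_{i,t}(\Phi)|\,\dd t.
\]

Consider first setting (D). The function $\Theta(z,z',z''):=\int_0^T\Phi_t(z,z')\cdot\Phi_t(z,z'')\,\dd t$ is bounded and $\lambda^{\otimes3}$-almost everywhere continuous. Hence
\[
F(\nu):=\int\Theta\ \dd\big(\nu\otimes(\nu-\lambda)\otimes(\nu-\lambda)\big)\longrightarrow0\quad\text{as }\nu\to\lambda.
\]
By the Cauchy--Schwarz inequality, $D_N(\Phi)\leq\sqrt{TF(L_N)}+RT/N$. Thus $D_N(\Phi)\leq\eps/3$ on $\{L_N\in\cB(\lambda,r)\}$ for small $r$ and large $N$, and the event in the statement is empty.

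In setting (R), let $\Phi'$ be a continuous kernel with $|\Phi'|\leq R$, and define
\[
u(z,\tilde z):=\frac1{4RT}\int_0^T\Big(|\Phi_t-\Phi'_t|(z,\tilde z)+\int|\Phi_t-\Phi'_t|(z,z')\,\lambda(\dd z')\Big)\dd t\in[0,1].
\]
Then $D_N(\Phi)\leq D_N(\Phi')+4RT\,U_N(u)$, and $\E_{W_N}U_N(u)\to\int u\,\dd W^{\otimes2}$ by \eqref{eq:LLN}. This limit is the $L^1$ distance from $\Phi$ to $\Phi'$ for a fixed finite Borel measure on $(\R^d\times\cF)^2$. It can therefore be made arbitrarily small by the choice of $\Phi'$. Given $\alpha$, Lemma~\ref{lem:rare} thus provides $\Phi'$ with
\[
\limsup_N\frac1N\ln Q_N\big(4RT\,U_N(u)>\eps/3\big)\leq-\alpha.
\]
As above, $D_N(\Phi')\leq\eps/3$ on $\{L_N\in\cB(\lambda,r)\}$ for small $r$ and large $N$. Since $\alpha$ is arbitrary, the result follows.
\end{proof}

\subsection{The upper bound}
\begin{proof}[Proof of Proposition~\ref{prop:upper}]
If $\lambda_2\neq\mu$, then $\overline s(\lambda)=-\infty$, because the second marginal of $L_N$ is $\mu_N\to\mu$. Let $\lambda_2=\mu$ and $a<\cG(\lambda)$. By lower semicontinuity, there is $r_0>0$ such that $\cH(\cdot|P^\lambda)>a$ on the closure of $\cB(\lambda,2r_0)$. Choose $M\geq1$ such that $I=I_N(M)$ satisfies $2|I^c|\leq r_0N$ for large $N$. By \eqref{eq:marginal}, we can couple $Q_N^{\lambda,I}$ and $\Pi_N^\lambda$ so that the particles in $I$ coincide. Hence, for $r\leq r_0$,
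\[
Q_N^{\lambda,I}\big(L_N\in\cB(\lambda,r)\big)\leq\Pi_N^\lambda\big(L_N\in\cB(\lambda,2r_0)\big).
\]

The drifts of $P_N$ and $Q_N^{\lambda,I}$ differ only for $i\in I$, by $\Delta_{i,t}(\Gamma)$, whose norm is at most $2M$. So $\sum_{i\in I}\int_0^T|\Delta_{i,t}(\Gamma)|^2\dd t\leq4M^2N\cD_N^{\cF}$, and Lemma~\ref{lem:girsanov} gives
\[
P_N\big(L_N\in\cB(\lambda,r),\ \cD_N^\cF\leq\eps\big)\leq e^{2M^2N\eps/\sigma}\,\Pi_N^\lambda\big(L_N\in\cB(\lambda,2r_0)\big)^{1/(1+\sigma)}.
\]
Propositions~\ref{prop:sanov} and~\ref{prop:drift} yield $\overline s(\lambda)\leq2M^2\eps/\sigma-a/(1+\sigma)$. Let $\eps\to0$, then $\sigma\to0$, then $a\uparrow\cG(\lambda)$.
\end{proof}

\subsection{The lower bound}
\begin{proof}[Proof of Proposition~\ref{prop:lower}]
We may assume $\cG(\lambda)<\infty$. Fix $r>0$ and $0<\eps<r/5$.

\emph{Step 1: the set $A$ in {\rm(C)} may be taken regular.} Only setting (D) needs an argument. Among sets on which $k$ has a common bound, $\cut$ is continuous for the distance $\mu(A\triangle A')$, by dominated convergence. By inner regularity, we may therefore take $A$ compact. Its closed $s$-neighborhoods decrease to $A$, the continuous function $k$ is bounded on them for small $s$, and all but countably many of them are regular. Replace $A$ by one of these.

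\emph{Step 2: splitting the drift.} Let $k\leq M$ on $A$, and split $\{i\leq N:\omega_i\in A\}$ into
\[
I:=\{i:\omega_i\in A,\ k_{N,i}\leq M+1\}\quad\text{and}\quad I':=\{i:\omega_i\in A,\ k_{N,i}>M+1\}.
\]
By Lemma~\ref{lem:rows}(ii), $|I'|=o(N)$, so $|I^c|\leq2\eps N$ for large $N$. The numbers $w_i:=\frac1N\sum_{j\in I'}K_{ij}$ satisfy $w_i\leq R|I'|/N+k^R_{N,i}$ for every $R$. Hence $[w_i]_N\to0$.

For $i\in I$, set
\begin{align*}
Y_{i,t}&:=\frac1N\sum_{j\in I\setminus\{i\}}\Gamma_t(z_i,z_j)-\int\Gamma^A_t(z_i,\tilde z)\,\lambda(\dd\tilde z),\\
v_i&:=\frac1N\sum_{j\notin I}K_{ij}+K_{A^c}(\omega_i).
\end{align*}
Both are bounded in norm by $2M+1$. Whatever the paths of the particles outside $I$,
\begin{equation}
\label{eq:split}
|\Delta_{i,t}(\Gamma)|\leq|Y_{i,t}|+v_i,\qquad|Y_{i,t}|\leq|\Delta_{i,t}(\Gamma^A)|+w_i.
\end{equation}
By Lemma~\ref{lem:rows}(ii) applied to $A^c$, and since $[w_i]_N\to0$, we have $\frac1N\sum_{i\in I}|v_i-2K_{A^c}(\omega_i)|\to0$. By \eqref{eq:LLN}, it follows that
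\begin{equation}
\label{eq:vi}
\frac1N\sum_{i\in I}v_i^2\longrightarrow4\cut(A)<4\eps.
\end{equation}

\emph{Step 3: change of measure on $I$.} Consider the event
\[
E_N:=\Big\{\Big\|\frac1N\sum_{i\in I}\delta_{z_i}-\lambda\Big\|_{BL}\leq3\eps,\quad\frac1N\sum_{i\in I}\int_0^T|Y_{i,t}|^2\dd t\leq\eps\Big\},
\]
which depends only on $(x_i)_{i\in I}$. Let $\eps':=\eps/(2(2M+1)^2)$. By the second inequality in \eqref{eq:split}, for $r'\leq\eps$ and large $N$, the event $E_N$ contains $\{L_N\in\cB(\lambda,r'),\ \cD_N^A\leq\eps'\}$. Taking $r'$ small, we deduce from \eqref{eq:marginal} and Propositions~\ref{prop:sanov} and~\ref{prop:drift} that
\[
\liminf_N\frac1N\ln Q_N^{\lambda,I}(E_N)=\liminf_N\frac1N\ln\Pi_N^\lambda(E_N)\geq-\cG(\lambda).
\]
For large $N$, on $E_N$ we have $\|L_N-\lambda\|_{BL}\leq5\eps<r$. Moreover, by \eqref{eq:split} and \eqref{eq:vi},
\[
\sum_{i\in I}\int_0^T|\Delta_{i,t}(\Gamma)|^2\dd t\leq(2+8T)\eps N\quad\text{on }E_N.
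\]
Lemma~\ref{lem:girsanov}, with $Q=Q_N^{\lambda,I}$ and $Q'=P_N$, now gives
\[
\liminf_N\frac1N\ln\mathbf P_N(\cB(\lambda,r))\geq-(1+\sigma)\Big(\cG(\lambda)+\frac{(1+4T)\eps}\sigma\Big).
\]
The bound $M$ does not appear on the right. Let $\eps\to0$ and then $\sigma\to0$.
\end{proof}

\section{Verification of the cut condition}
\label{sec:cut}
We complete the proof of Theorem~\ref{th:main}.

\subsection{Case (c)}
Take $A=\{k\leq M\}$. As $M\to\infty$, $K_{A^c}\to0$ pointwise and $K_{A^c}\leq k\in L^2$. Hence $\cut(A)\to0$.

\subsection{Case (b)}
Let $h(\omega):=\|K(\omega,\cdot)\|_{L^q(\mu)}\geq k(\omega)$ and $A=\{h\leq M\}$. We have $p<2$ and $2-\frac2q=\frac2p-1>0$. By H\"older's inequality,
\[
\cut(A)\leq\mu(h>M)^{2/p-1}\int_{h\leq M}h^2\,\dd\mu=o(M^{p-2})\,O(M^{2-p})\longrightarrow0.
\]

\subsection{Case (a)}
Here we enlarge the excluded set until it exerts a bounded force on its complement. Fix $\eta\in(0,\frac18]$. For $R$ large enough, $K':=K\ind_{K>R}$ satisfies $\mu^{\otimes2}(K'>t)\leq(\eta/t)^{4/3}$ for all $t>0$. The integral of $K'$ over a set of measure $s$ is then at most
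\[
\int_0^\infty s\wedge(\eta/t)^{4/3}\,\dd t=4\eta s^{1/4}.
\]
Let $D\subset\cF$ have measure at most $\delta$, and put $K'_D:=\int_DK'(\cdot,\tom)\mu(\dd\tom)$. Applied to the set $\{K'_D>t\}\times D$, the last bound gives $t\,\mu(K'_D>t)\leq4\eta\,(\delta\,\mu(K'_D>t))^{1/4}$. Equivalently,
\begin{equation}
\label{eq:weak}
\mu(K'_D>t)\leq(4\eta/t)^{4/3}\delta^{1/3}.
\end{equation}
For $t=\tau:=\delta^{-1/2}$, the right-hand side is at most $\delta/2$.

Choose $M$ such that $D_0:=\{k>M\}$ has measure at most $\delta/2$, and set
\[
D_{n+1}:=D_0\cup\{K'_{D_n}>\tau\}.
\]
By induction, the sets $D_n$ increase and have measure at most $\delta$. Let $D$ be their union and $A:=D^c$. On $A$ we have $k\leq M$ and, by monotone convergence, $K'_D\leq\tau$. By \eqref{eq:weak},
\[
\int_A(K'_D)^2\,\dd\mu\leq\int_0^\tau2t\,(4\eta/t)^{4/3}\delta^{1/3}\,\dd t=3(4\eta)^{4/3}.
\]
Since $K_D\leq K'_D+R\delta$, we obtain $\cut(A)\leq6(4\eta)^{4/3}+2R^2\delta^2$, while $\mu(A^c)\leq\delta$. Taking first $\eta$ and then $\delta$ small proves (C). \qed

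\section{Optimality of the assumptions}
\label{sec:opt}
In this section $d=1$, $\gamma^\omega=\delta_0$, and we are in setting (R). Fix a smooth even function $\psi$ with $\ind_{[-3,3]}\leq\psi\leq\ind_{[-4,4]}$. Let $\mathbb W$ be the Wiener measure, $\theta(s):=-\ln\mathbb W(\|x\|\leq s)$, and
\[
\lambda^\circ:=\mathbb W\big(\cdot\,\big|\,\|x\|\leq1\big)\otimes\mu.
\]
In both models below, $g+\beta^{\lambda^\circ}$ vanishes for $|x|\leq2$ and $\mu$-almost every $\omega$. Hence $\cG(\lambda^\circ)=\theta(1)<\infty$. For $0<\delta\leq\frac12$, the test function $\delta\wedge(\|x\|-1)_+$ shows that
\begin{equation}
\label{eq:confined}
L_N\in\cB(\lambda^\circ,\delta^2)\quad\Longrightarrow\quad\#\{i:\|x_i\|>1+\delta\}\leq\delta N.
\end{equation}

\subsection{A Hamiltonian model at the threshold}
Let $p_n:=3\cdot4^{-n}$ and $\mu:=\sum_{n\geq1}p_n\delta_{(-2)^n}$. Particle $i$ has \emph{level} $n_i$ if $\omega_i=(-2)^{n_i}$. For a parameter $\kappa>0$, set
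\[
\mathsf K_{n,n+1}=\mathsf K_{n+1,n}:=\tfrac43\kappa\,8^n,\qquad\mathsf K_{n,l}:=0\ \text{ if }|n-l|\neq1.
\]
Then $\mathsf K_{n,n+1}p_{n+1}=\kappa2^n$ and, for $n\geq2$, $\mathsf K_{n,n-1}p_{n-1}=2\kappa2^n$.

Let $J$ be a smooth antisymmetric function on $\R^2$ with $J((-2)^n,(-2)^l)=(-1)^n\mathsf K_{n,l}$. Let $\Psi(x):=\int_0^x\psi$ and $f:=J\Psi$. As $\Psi$ is odd, $f$ has the symmetry in \eqref{eq:hamiltonian}. We take $K:=|J|$; building $J$ from bump functions around the points above makes $k$ finite everywhere. Finally, let $g(\omega)$ interpolate linearly the values
\[
g((-2)^n):=(-1)^n\sum_l\mathsf K_{n,l}\,p_l.
\]
These equal $3\kappa(-2)^n$ for $n\geq2$. Thus (i) of Theorem~\ref{th:sharp} holds.

Since $p_np_{n+1}=\frac94\,16^{-n}$, we have $\mu^{\otimes2}(K>t)\leq C(\kappa/t)^{4/3}$ with $C$ absolute. At level $n$,
\[
\|K(\omega,\cdot)\|_{L^q(\mu)}\leq C\kappa\,8^n4^{-n/q}=C\kappa\,4^{n/p},
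\]
so the tail of this norm is at most $4(C\kappa/t)^p$. As $p\in[\frac23,2]$, (ii) holds for small $\kappa$.

An LDP with any rate function implies $\underline s=\overline s$. Part (iii) therefore follows from the next two statements.

\begin{proposition}
\label{prop:good}
Almost surely, $\overline s(\lambda^\circ)\geq-\theta(1)$.
\end{proposition}
\begin{proposition}
\label{prop:bad}
Almost surely, $\underline s(\lambda^\circ)\leq-\theta(1)-c_0$, where $c_0:=T(\kappa/4800)^2$.
\end{proposition}

In the infinite system, each level is held in place by its two neighbors. In a finite sample, the highest level lacks one neighbor. For some $N$, fluctuations of the sample make up for this. For other $N$, the highest level runs away and releases the lower levels one after another, and stopping this avalanche has a cost of order $N$.

Let $N_n$ be the number of particles of level $n$, $\xi_n:=N_n/(Np_n)$ and $\xi_0:=1$. Put $y_i:=(-1)^{n_i}x_i$, and change the sign of $B_i$ accordingly. Then \eqref{eq:model} reads
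\begin{equation}
\label{eq:y}
\dd y_{i,t}=\big(e_{n_i}+a_i(t)\big)\dd t+\dd B_{i,t},
\end{equation}
where
\begin{gather*}
e_n:=\kappa2^n\zeta_n,\qquad\zeta_n:=(1-\xi_{n+1})+2(1-\xi_{n-1}),\\
a_i(t):=\frac1N\sum_j\mathsf K_{n_i,n_j}\big(1-\psi(y_{i,t}+y_{j,t})\big)\geq0.
\end{gather*}
Almost surely, $e_n\to0$ as $N\to\infty$ for each fixed $n$. The highest levels are described by the following lemma, proved in Appendix~\ref{app}.

\begin{lemma}
\label{lem:sample}
Let $\eta>0$, and let $(\varrho_j)_{j\geq0}$ be positive rationals, all but finitely many equal to $1$. Almost surely, for infinitely many $N$ there is an $m$ such that
\[
\xi_n=0\ \text{ for all }n>m,\qquad\sum_{n=1}^m(\xi_n-\varrho_{m-n})^2\leq\eta^2.
\]
Along these values of $N$, $m\to\infty$.
\end{lemma}

\subsection{Proof of Proposition~\ref{prop:good}}
Fix $j_0\geq1$ and $\eta\leq\frac12$. Take $\varrho_{2j-1}:=1-(-\frac12)^j$ for $1\leq j\leq j_0$, and let all other $\varrho_j$ be $1$. Suppose that $m$ is large, $\xi_{m+1}=0$, and $\xi_n=\varrho_{m-n}$ exactly for $n\leq m$. Then $\zeta_n=0$ for every $n\leq m$, except that $\zeta_{m-2j_0}=(-\frac12)^{j_0}$. By the triangle inequality in $\ell^2$, along the subsequence of Lemma~\ref{lem:sample} we therefore have
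\[
\Sigma_N:=\frac1N\sum_ie_{n_i}^2=3\kappa^2\sum_{n\leq m}\xi_n\zeta_n^2\leq6\kappa^2\big(2^{-j_0}+3\eta\big)^2.
\]
Hence $\liminf_N\Sigma_N=0$ almost surely.

Let $E:=\{\max_i\|x_i\|\leq1,\ L_N\in\cB(\lambda^\circ,r)\}$. Proposition~\ref{prop:sanov}, applied to the conditioned Wiener measure, gives $\mathbb W^{\otimes N}(E)=e^{-N\theta(1)}(1-o(1))$. On $E$ all the $a_i$ vanish, so Lemma~\ref{lem:girsanov} yields
\[
\mathbb W^{\otimes N}(E)\leq e^{NT\Sigma_N/(2\sigma)}P_N(E)^{1/(1+\sigma)}.
\]
Take a subsequence along which $\Sigma_N\to0$, and then let $\sigma\to0$. \qed

\subsection{Proof of Proposition~\ref{prop:bad}}
We work with large $N$ in the subsequence given by Lemma~\ref{lem:sample} for $\varrho\equiv1$ and $\eta=10^{-3}$. Then
\begin{equation}
\label{eq:badsample}
\tfrac12\leq\xi_n\leq2\ \ (n\leq m),\qquad|\zeta_n|\leq3\eta\ \ (n<m),\qquad\zeta_m\geq1-2\eta.
\end{equation}
Let $h_n:=100/(\kappa2^n)$. Fix $n_0\geq2$ with $h_{n_0-1}\leq T/4$, and put $\bar{\mathsf K}:=\mathsf K_{n_0,n_0+1}$. Take $0<\delta<p_{n_0}/4$ with $T\bar{\mathsf K}\delta\leq12$. In Steps 1 and 2 we assume that $L_N\in\cB(\lambda^\circ,\delta^2)$. By \eqref{eq:confined},
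\begin{equation}
\label{eq:lowlevel}
\sup_ta_i(t)\leq\bar{\mathsf K}\delta\qquad\text{whenever }n_i\leq n_0\text{ and }\|x_i\|\leq1+\delta.
\end{equation}

\emph{Step 1: at all times, the noise is atypical at some level.} Fix $t\in[T/4,3T/4]$ and let $O_n:=[t-h_n,t+h_n]$. Call a particle $i$ of level $n\geq n_0$ \emph{quiet at $t$} if the oscillation of $B_i$ on $O_{n-1}$ is at most $1$. We claim that at some level $n\in[n_0,m]$, fewer than half of the particles are quiet.

Suppose not. We construct inductively, at each level $n\in[n_0,m-1]$, a quiet particle $i$ with
\begin{equation}
\label{eq:calm}
\int_{O_n}a_i(s)\,\dd s\leq12.
\end{equation}
At level $n_0$, such a particle exists by \eqref{eq:confined} and \eqref{eq:lowlevel}, since $\delta N<N_{n_0}/2$.

Let $i$ be such a particle at level $n<m$. By \eqref{eq:badsample},
\[
a_i(s)\geq\frac{50}{h_n}\cdot\frac1{N_{n+1}}\sum_{j:\,n_j=n+1}\ind_{|y_{i,s}+y_{j,s}|>4}.
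\]
So the time spent by $y_i+y_j$ outside $[-4,4]$ during $O_n$ is at most $0.24\,h_n$ on average over $j$. It is therefore less than $h_n/2$ for more than half of the particles $j$ of level $n+1$, and we may choose such a $j$ which is quiet. Each of the two components of $O_n\setminus O_{n+1}$ has length $h_n/2$, so each contains a time at which $|y_i+y_j|\leq4$. Call these times $s<s'$, so that $h_n\leq s'-s\leq2h_n$. Adding the equations \eqref{eq:y} for $i$ and $j$ over $[s,s']$, and using $a_i,a_j\geq0$, we find
\begin{equation}
\label{eq:step}
8\geq100\,(\zeta_n+2\zeta_{n+1})\,\frac{s'-s}{h_n}+\int_{O_{n+1}}a_j-2.
\end{equation}
If $n+1<m$, the first term on the right is at least $-1800\eta\geq-2$. Then $j$ satisfies \eqref{eq:calm} at level $n+1$, and the induction continues. When $n+1=m$, that term is at least $100$ by \eqref{eq:badsample}, which contradicts \eqref{eq:step}. The claim follows.

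\emph{Step 2: integration in time.} Since $N_n/2\geq\frac34N4^{-n}$, Step 1 gives
\begin{equation}
\label{eq:time}
\sum_{i:\,n_i\geq n_0}4^{n_i}\,\mathrm{Leb}\big\{t\in[T/4,3T/4]:i\text{ is not quiet at }t\big\}\geq\frac{3NT}8.
\end{equation}
For a particle $i$ of level $n\geq n_0$, cut $[0,T]$ into consecutive cells of length $h=h_{n-1}$, the last one possibly shorter. There are at most $2T/h$ cells. Let $Z_i$ be the number of cells on which the oscillation of $B_i$ exceeds $1/3$. The interval $O_{n-1}$ is covered by three cells. So if $i$ is not quiet at $t$, then $t$ is within distance $h$ of one of these $Z_i$ cells. The Lebesgue measure in \eqref{eq:time} is thus at most $3hZ_i$. As $4^n=(200/(\kappa h))^2$, we obtain
\[
\Xi:=\sum_{i:\,n_i\geq n_0}\frac{Z_i}{72\,h_{n_i-1}}\geq c_0N.
\]

\emph{Step 3: the cost.} The cells are independent, and each is counted in $Z_i$ with probability at most $\mathbb W(\sup_{s\leq h}|x_s|>\frac16)\leq2e^{-1/(72h)}$. Each cell thus contributes a factor at most $3$ to $\E\,e^\Xi$. Hence
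\[
\ln\E\,e^\Xi\leq2T\ln3\sum_{n\geq n_0}\frac{N_n}{h_{n-1}}\leq CN2^{-n_0},
\]
with $C=C(\kappa,T)$. The event $\{\Xi\geq c_0N\}$ therefore has probability at most $\exp(-N(c_0-C2^{-n_0}))$.

There are $N'=N(1-4^{1-n_0}+o(1))$ particles of level less than $n_0$. Let $C':=2+T\bar{\mathsf K}$, and recall that $e_n\to0$ for $n<n_0$. If $L_N\in\cB(\lambda^\circ,\delta^2)$, then by \eqref{eq:confined}, \eqref{eq:y} and \eqref{eq:lowlevel}, all but $\delta N$ of these particles satisfy $\|B_i\|\leq1+C'\delta$. The latter event is independent of $\Xi$. Therefore
\[
\mathbf P_N\big(\cB(\lambda^\circ,\delta^2)\big)\leq\binom N{\lfloor\delta N\rfloor}e^{-(N'-\delta N)\,\theta(1+C'\delta)}\,e^{-N(c_0-C2^{-n_0})}.
\]
Let $N\to\infty$ along the subsequence, and then $\delta\to0$. This gives
\[
\underline s(\lambda^\circ)\leq-(1-4^{1-n_0})\,\theta(1)-c_0+C2^{-n_0}.
\]
Letting $n_0\to\infty$ proves Proposition~\ref{prop:bad}, and with it Theorem~\ref{th:sharp}. \qed

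\subsection{Proof of Theorem~\ref{th:iff}}
That (i) implies (ii) is case (c) of Theorem~\ref{th:main}. Assume $\int\bar k^2\dd\mu=\infty$. We construct a model with $k=\bar k$ and $\underline s(\lambda^\circ)=-\infty$ almost surely. Since $\cG(\lambda^\circ)<\infty$, the lower bound then fails.

Choose $0=M_0<M_1<\cdots\to\infty$ such that the sets $F_l:=\{M_{l-1}\leq\bar k<M_l\}$ satisfy $S_l:=\int_{F_l}\bar k^2\dd\mu\geq4^l$. Define
\[
K(\omega,\tom):=\sum_{l\geq1}\ind_{F_l}(\omega)\ind_{F_{l+1}}(\tom)\,\frac{\bar k(\omega)\bar k(\tom)^2}{S_{l+1}},
\]
and set $\Gamma:=-K(\omega,\tom)\psi(\tilde x)$ and $g:=\bar k(\omega)$. Then $k=\bar k$. With $k_i:=\bar k(\omega_i)$, put
\[
\xi_l:=\frac1{NS_l}\sum_{i:\,\omega_i\in F_l}k_i^2,\qquad\ell_l:=\frac1{NS_l}\sum_{i:\,\omega_i\in F_l}k_i^2\int_0^T\psi(x_{i,t})\,\dd t.
\]
If $\omega_i\in F_l$, equation \eqref{eq:model} gives $x_{i,t}\geq k_i(t-\ell_{l+1})-\|B_i\|$. As $\psi$ vanishes beyond $4$,
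\[
k_i\int_0^T\psi(x_{i,t})\,\dd t\leq k_i\ell_{l+1}+4+\|B_i\|.
\]
Let $V_N:=\big(\frac1N\sum_i(4+\|B_i\|)^2\big)^{1/2}$. Multiplying by $k_i/(NS_l)$, summing, and using the Cauchy--Schwarz inequality, we get $\ell_l\leq\xi_l\ell_{l+1}+(\xi_l/S_l)^{1/2}V_N$. For fixed $N$, $\xi_l=0$ when $l$ is large. Iteration therefore gives
\[
\ell_l\leq Z_{N,l}V_N,\qquad Z_{N,l}:=\sum_{n\geq l}\xi_l\cdots\xi_{n-1}\,\xi_n^{1/2}\,2^{-n}.
\]

The quantity $Z_{N,l}$ depends only on the disorder. The sets $F_l$ are disjoint, so only distinct particles contribute to the expansion of $\xi_l\cdots\xi_n$, and this product has mean at most $1$. Using $\xi^{1/2}\leq(1+\xi)/2$, we see that $Z_{N,l}$ has mean at most $2^{1-l}$. By Fatou's lemma, so does $Z_l:=\liminf_NZ_{N,l}$. Hence $Z_l\to0$ almost surely.

Fix $l$, and $\delta\in(0,\frac12]$ with $\delta M_l^2\leq S_l/4$. Almost surely $\xi_l\to1$. By \eqref{eq:confined}, for large $N$ the event $L_N\in\cB(\lambda^\circ,\delta^2)$ forces $\ell_l\geq T(\xi_l-\frac14)\geq T/2$, and so $Z_{N,l}V_N\geq T/2$. Choose $c>0$ with $\E\,e^{c(4+\|B_1\|)^2}\leq e$. Then $V_N\geq v$ has probability at most $e^{N(1-cv^2)}$. It follows that
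\[
\underline s(\lambda^\circ)\leq1-\frac{cT^2}{4Z_l^2}\qquad\text{for every }l,
\]
and thus $\underline s(\lambda^\circ)=-\infty$. \qed

\appendix
\section{Proof of Lemma~\ref{lem:sample}}
\label{app}
Let $\varrho_j=1$ for $j>j_1$. Choose an integer $\Lambda\geq2/\eta^2$ such that every $\Lambda\varrho_j$ is an integer, and take $N=\Lambda4^m$. Then $Np_{m-j}=3\Lambda4^j$, and the mean number of particles above level $m$ is $\Lambda$.

Let $H_m$ be the event that no particle has level above $m$ and that $N_{m-j}=3\Lambda4^j\varrho_j$ for $0\leq j\leq j_1$. As $m\to\infty$, these $j_1+2$ counts converge in law to independent Poisson variables. So the probability of $H_m$ has a positive limit.

Given $H_m$, the levels of the remaining $N-O(1)$ particles are i.i.d., conditioned on the event $\{n<m-j_1\}$, which has probability $1-O(1/N)$. For $n<m-j_1$ and large $m$, the conditional mean of $\xi_n$ is therefore $1+O(1/N)$, uniformly in $n$, and its conditional variance is at most $2/(Np_n)$. Hence, for large $m$,
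\[
\E\Big[\sum_{n<m-j_1}(\xi_n-1)^2\,\Big|\,H_m\Big]\leq\sum_{j\geq1}\frac2{3\Lambda4^j}+O\Big(\frac m{N^2}\Big)\leq\frac{\eta^2}2.
\]
By Markov's inequality, the event in the lemma has probability bounded away from zero for $N=\Lambda4^m$. It thus occurs for infinitely many $N$ with positive probability. This property is invariant under finite permutations of the disorder, so it has probability one by the Hewitt--Savage law. Finally, $m\to\infty$ because $\max_{i\leq N}n_i\to\infty$ almost surely. \qed

\end{document}
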